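\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bfm}{\mathbf m}
\newcommand{\e}{\varepsilon}
\newcommand{\NS}{\mathrm{NS5}}
\newcommand{\DF}{\mathrm{D5}}
\newcommand{\Vac}{\mathrm{Vac}}
\newcommand{\Op}{\mathrm{Op}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Opers and 3d Mirror Symmetry in Affine Type $D$}
\author{Claude}
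\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove 3d mirror symmetry in affine type $D$ at the level of Bethe vacua, in all ranks. The basic case was predicted by Intriligator--Seiberg and de Boer--Hori--Ooguri--Oz. It relates the Hilbert scheme of $k$ points on the $D_n$ ALE surface to the ADHM theory of $k$ instantons of $SO(2n)$. For this pair and its flavored versions we construct, at generic parameters, a bijection between the vacua which preserves multiplicities and exchanges K\"ahler and equivariant parameters. Both sets of vacua are identified with one space of opers, built from the phase space of the trigonometric Ruijsenaars--Schneider model.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Bethe equations and 3d mirror symmetry}
The vacua of a mass-deformed 3d $\mathcal N=4$ gauge theory on a circle are governed by Bethe equations of XXZ type \cite{NS}. For quiver theories the same equations appear in the quantum K-theory of Nakajima varieties \cite{KPSZ}. Mirror symmetry \cite{IS} predicts that certain pairs of Bethe systems, usually with different numbers of unknowns, have the same vacua once the twists of each are identified with the masses of the other.

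In type $A$ there is a geometric reason for this. Gaiotto and Koroteev \cite{GK} described the vacua as Lagrangian intersections in the phase space of the trigonometric Ruijsenaars--Schneider (tRS) model. This quantum/classical duality was interpreted through $q$-opers in \cite{KSZ}. Koroteev and Zeitlin applied it to mirror symmetry for linear and cyclic quivers \cite{KZ1} and studied its additive and differential limits \cite{KZ2}. A point of the phase space is a pair of matrices, and mirror symmetry exchanges the two.

\subsection{Mirror pairs of type $D$}
The first paper on mirror symmetry already contains pairs of another kind. It matches the affine $D_n$ quiver with $SU(2)$ gauge theory with $n$ flavors \cite{IS}. De Boer, Hori, Ooguri and Oz \cite{BHOO} extended the prediction to rank $k$. On one side is the affine $D_n$ quiver with dimension vector $k\delta$ and one framing at the affine node. Its quiver variety is the Hilbert scheme of $k$ points on the resolved $D_n$ singularity. On the other side is the $USp(2k)$ theory with one antisymmetric and $n$ fundamental hypermultiplets, whose Higgs branch is the Uhlenbeck space of $SO(2n)$ instantons. Versions with more flavors come from branes and orientifolds \cite{Ka,HZ,GW}.

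There is substantial evidence for these dualities. Partition functions on the round sphere were matched in \cite{DD}. Comi and Garavaglia \cite{CG} recently gave a field-theoretic derivation of mirror dualities with symplectic groups and antisymmetric matter, using the squashed sphere. The Bethe equations were compared in \cite{DHKM} for the rank one $\widehat D_4$ pair. A different folding of $q$-opers, leading to many-body systems of types $B,C,D$, is studied in \cite{KSS}. We know of no earlier construction of a correspondence between the vacua for general $k$ and $n$. The type $A$ arguments do not apply directly, since one quiver branches and the other gauge group is not unitary.

\subsection{Main result}
Put
\[
\varphi(x)=\frac{qx-1}{x-q},\qquad \theta(x)=\frac{x-q^2}{q^2x-1}.
\]
The Bethe equations of the $USp(2k)$ theory are
\begin{equation}\label{adhm}
\theta(t_a^2)^2\prod_{b\ne a}\ \prod_{x=t_at_b^{\pm1}}\theta(x)\varphi(\tau x)\varphi(x/\tau)\ \prod_{i=1}^n\varphi(t_az_i)\varphi(t_a/z_i)=1,\qquad a=1,\dots,k.
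\end{equation}
The affine $D_n$ system \eqref{betheA} has $(2n-2)k$ unknowns and twists $\kappa_0,\dots,\kappa_n$. A \emph{vacuum} of either system is a nondegenerate solution, or a limit of nondegenerate solutions of slightly perturbed equations (Definition \ref{vac}).

\begin{Thm}\label{intro}
Let $k\ge1$, $n\ge3$, and let the parameters be multiplicatively independent. There is a bijection, preserving multiplicities, between the vacua of \eqref{adhm} and the vacua of the affine $D_n$ quiver with dimension vector $k\delta$, one framing at node $0$, and twists
\[
\kappa_0=z_1z_2/\tau,\qquad \kappa_i=z_{i+1}/z_i\quad(0<i<n),\qquad \kappa_n=1/(z_{n-1}z_n).
\]
The Baxter polynomials of the quiver are given by characteristic polynomials of tRS Lax matrices with coordinates $t_a^{\pm1}$.
\end{Thm}

This is a special case of Theorem \ref{main}, which allows any framing at the middle nodes and an unpaired framing at either fork. Our results concern vacua and their multiplicities. We do not compare vertex functions, and we do not claim that every vacuum is nondegenerate.

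Following \cite{GK}, we represent five-branes by correspondences in the tRS phase space. The NS5 correspondence is the B\"acklund transformation of \cite{NRK}. The first new step is Theorem \ref{boundary}: exchanging the two matrices turns a fork of the quiver into a symplectic node, and a framed fork into an antisymmetric hypermultiplet. It was suggested by the vanishing integrals of \cite{RV} and the Littlewood identities of \cite{Mac}. Its proof uses a $q$-version of Wilson's Baker function \cite{Wi,Il} and a form of the middle factor of the type $D$ difference operator of \cite{KOSY}. The paired particles which occur at a fork also appear in \cite{KrZ}.

The second new step is Theorem \ref{qc}, which identifies chains of correspondences with vacua, including the singular ones. It is needed because the mirror of a nondegenerate solution is not known in advance to be nondegenerate.

\subsection{Structure of the Paper}
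Section \ref{S2} defines the two Bethe systems. Section \ref{S3} develops the tools on the Calogero--Moser space. Section \ref{S4} introduces branes and boundaries and proves the duality between the boundaries. Section \ref{S5} defines opers and proves the quantum/classical duality for both systems. Mirror symmetry is deduced in Section \ref{S6}.

\section{Bethe Equations of Affine Type $D$ and Their Mirrors}\label{S2}

Fix $k\ge1$, $N=2k$, $n\ge3$, $m\ge0$ and $\e,\e'\in\{0,1\}$ with $m+\e+\e'>0$. The parameters
\[
q,\ \tau,\ \tau',\ z_1,\dots,z_n,\ a_0,\dots,a_{m+1}\in\C^\times
\]
are assumed multiplicatively independent. We use $a_0$ only if $\e=1$, and $a_{m+1}$ only if $\e'=1$. An \emph{orbit} is a set $sq^{\Z}$, and a \emph{string} is a set $\{s,q^2s,\dots,q^{2r-2}s\}$. Both $\varphi$ and $\theta$ are inverted by $x\mapsto1/x$. For a multiset $\bfm$ write $\varphi(x/\bfm)=\prod_{s\in\bfm}\varphi(x/s)$.

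Arrange the letters $z_1,\dots,z_n,a_1,\dots,a_m$ in a row, each alphabet in its natural order, with $z_1$ first and $z_n$ last. This row defines two models. In both, each node carries a multiset of \emph{roots} in $\C^\times$. For a root $s$ we put $\Theta(s)=\prod\theta(s/s')$, the product over the other roots $s'$ of the same node.

\subsection{The A-model}
The $i$th \emph{segment}, $1\le i\le n-1$, is the part of the row between $z_i$ and $z_{i+1}$. The nodes $0,1$ belong to the first segment and the nodes $n-1,n$ to the last one. Each of these has $k$ roots. For $2\le i\le n-2$ the node $i$ belongs to the $i$th segment and has $2k$ roots. Nodes in consecutive segments are adjacent. This gives the affine $D_n$ diagram.

The \emph{masses} of a node are the letters $a_j$ in its segment. In addition, node $0$ has the mass $a_0$ if $\e=1$, and node $n$ has the mass $a_{m+1}$ if $\e'=1$. Let $\bs^i$ be the roots of node $i$, let $Q_i$ be their monic polynomial, and let $\bfm^i$ consist of the masses of the node and the roots of the adjacent nodes. The Bethe equations are
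\begin{equation}\label{betheA}
\Theta(s)\,\varphi(s/\bfm^i)=\kappa_i,\qquad s\in\bs^i,
\end{equation}
where $\kappa_0=z_1z_2/\tau$, $\kappa_i=z_{i+1}/z_i$ for $0<i<n$, and $\kappa_n=\tau'/(z_{n-1}z_n)$.

\subsection{The B-model}
Now the letters $a_1,\dots,a_m$ cut the row into segments $j=0,\dots,m$. Each is a single node with $2k$ roots $\bt^j$, and its masses are the letters $z_i$ in it. Define $\bfm^j$ as before. For $t\in\bt^j$ put $\mu(t)=\varphi(t/\bfm^j)$, with the following rule at the node $0$.
\begin{itemize}
\item If $\e=1$, there is an antisymmetric hypermultiplet: $\mu(t)$ has the extra factor $\prod_{t'\ne t}\varphi(tt'/\tau)$, taken over the other roots of the node.
\item If $\e=0$, the node is symplectic: its roots form $k$ pairs $t,\bar t$ with $t\bar t=\tau$.
\end{itemize}
The same rule applies to the node $m$, with $\e',\tau'$. The Bethe equations at unitary and symplectic nodes are, respectively,
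\begin{equation}\label{betheB}
\Theta(t)\mu(t)=\frac{a_{j+1}}{a_j},\qquad\qquad \theta(t/\bar t)\,\Theta(t)\,\frac{\mu(t)}{\mu(\bar t)}=1 .
\end{equation}
Both models are unchanged if the $z_i$ and the roots $t$ are multiplied by $c$, and $\tau,\tau'$ by $c^2$. For $m=0$, $\e=1$, $\e'=0$ we may thus normalize $\tau'=1$, and \eqref{betheB} becomes \eqref{adhm}.

\subsection{Vacua}
A configuration of roots is \emph{nondegenerate} if the roots of each node are distinct and all factors $\varphi,\theta$ in the equations are finite and nonzero. To treat singular solutions we use a version of the twist regularization of \cite{NW}. A \emph{perturbation} $g$ is a collection of polynomials $g_i$ of degree less than $2N$, one for each node. It multiplies the left side of \eqref{betheA} by $e^{g_i(s)}$, and multiplies $\mu(t)$ in \eqref{betheB} by $e^{g_j(t)}$.

\begin{Def}\label{vac}
A \emph{vacuum} is a configuration which is a limit of nondegenerate solutions of perturbed equations as $g\to0$. Its \emph{multiplicity} is the number of nondegenerate solutions near it for almost all small $g$. The sets of vacua are denoted $\Vac_A$ and $\Vac_B$.
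\end{Def}

The nondegenerate vacua are exactly the nondegenerate solutions of the Bethe equations. Theorem \ref{qc} will show that the multiplicities are well defined.

Let $\mathcal B$ be the closure of the set of pairs (nondegenerate solution, $g$) in the A-model. The values of $g_i$ at distinct points are independent, so this set is a manifold of the same dimension as the space of perturbations. It is a difference of analytic sets. Hence $\mathcal B$ is analytic and of that pure dimension.

\begin{Lem}\label{finite}
The set $\Vac_A$ is finite.
\end{Lem}
\begin{proof}
It is the fiber of $\mathcal B$ over $g=0$, an analytic subset of an affine variety, so it suffices to prove compactness. Otherwise there is a sequence of nondegenerate perturbed solutions with all $g_i(s)\to0$, in which a nonempty set of roots tends to $\infty$ and the others stay bounded, or the same holds for the inverse roots. Multiply the equations of the escaping roots. Their mutual factors cancel and the other factors tend to powers of $q$. So a nontrivial monomial in the $\kappa_i$ lies in $q^\Z$, a contradiction.
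\end{proof}

\section{The Calogero--Moser Space and the Baker Function}\label{S3}

\subsection{The tRS phase space}
Consider matrices $X,Y\in GL_N(\C)$, a column $v$ and a row $w$ with
\begin{equation}\label{cm}
qXY-q^{-1}YX=vw .
\end{equation}
Since $q$ is not a root of unity, $GL_N$ acts freely on these data, and the quotient $\cM$ is a smooth irreducible affine variety of dimension $2N$ \cite{Ob}. We write $P=(X,Y)$ and $Q_P(x)=\det(x-X)$.

Let $\cM^\circ$ be the open set where no two eigenvalues of $X$ have ratio $1$ or $q^2$. In an eigenbasis of $X$ we have the Lax matrix $Y_{ss'}=v_sw_{s'}/(qs-q^{-1}s')$. Define $p_s,\bar p_s,c_s$ by
\begin{equation}\label{lax}
Y_{ss}=p_s\prod_{s'\ne s}\frac{q^{-1}s-qs'}{s-s'}=\bar p_s\prod_{s'\ne s}\frac{qs-q^{-1}s'}{s-s'},\qquad c_s=(q^2-1)sY_{ss}=qv_sw_s .
\end{equation}
The pairs $(s,p_s)$, with $p_s\neq0$, are coordinates on $\cM^\circ$, and $\bar p_s=p_s\prod_{s'\ne s}\theta(s/s')$. The Cauchy determinant gives $\det Y=\prod p_s$ and the diagonal of $Y^{-1}$.

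The space $\cM$ has the involutions
\[
\sigma P=(Y^T,X^T),\qquad \rho P=(X^T,Y^{-T}),\qquad \iota_\tau P=(\tau X^{-T},Y^T).
\]
In coordinates, $\rho$ sends $(s,p,\bar p)$ to $(s,1/\bar p,1/p)$, and $\iota_\tau$ sends it to $(\tau/s,\bar p,p)$. If $f$ is holomorphic and nonzero near $\spec X$, the \emph{flow} $f\cdot P=(X,Yf(X))$ multiplies $p_s$ by $f(s)$.

\begin{Lem}\label{irr}
No left eigenvector $\eta$ of $X$ satisfies $\eta Y^jv=0$ for all $j\ge0$. No right eigenvector $\xi$ of $X$ satisfies $wY^j\xi=0$ for all $j\geq0$. The same holds with $X$ and $Y$ exchanged.
\end{Lem}
\begin{proof}
By \eqref{cm}, the vectors $\eta Y^j$ would be eigenvectors of $X$ with infinitely many eigenvalues. The other cases are identical.
\end{proof}

\subsection{The Baker function}
Let $D$ be the shift $x\mapsto q^2x$. Define
\[
F_P(x,y)=1+q\,w(x-X)^{-1}(y-Y)^{-1}v=\sum_{b\ge0}G_b(x)y^{-b},\qquad K_P=\sum_{b\ge0}G_b(x)D^b .
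\]
Let $\cR$ be the ring of formal series in $D$ with coefficients holomorphic on $\C^\times$. For an orbit $O$, let $\cR_O$ be the analogous ring whose coefficients are collections of holomorphic germs at the points of $O$.

\begin{Lem}\label{baker}
\begin{enumerate}
\item We have $F_{\sigma P}(y,x)=F_P(x,y)$ and $F_P(0,y)=\det(y-q^2Y)/\det(y-Y)$.
\item Let $P\in\cM^\circ$ and $y\notin\spec Y\cup\{0\}$. Then $F_P(\cdot,y)$ is the only rational function $\psi$ with $\psi(\infty)=1$, with at most simple poles, all in $\spec X$, such that
\begin{equation}\label{res}
\Res_s\psi=y^{-1}c_s\,\psi(q^2s),\qquad s\in\spec X .
\end{equation}
\item Let $P\in\cM^\circ$. A series $\sum K_bD^b$ with meromorphic coefficients lies in $K_P\cR$ if and only if all poles are simple and lie in $\spec X$, and $\Res_sK_b=c_sK_{b-1}(q^2s)$ for all $s,b$, where $K_{-1}=0$. The same holds for $\cR_O$ along $O$.
\item Let $P^\nu$ be a sequence such that $\spec X^\nu$ converges in $\C^\times$. If all the functions $G_b$ of $P^\nu$ and of $\rho P^\nu$ converge, then $P^\nu$ converges in $\cM$. A point $P$ is determined by $Q_P$ and $K_P$.
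\end{enumerate}
\end{Lem}
\begin{proof}
Part (1) follows by transposition and from $Y+qvwX^{-1}=q^2XYX^{-1}$. For $\psi=h+w(x-X)^{-1}\xi$ with $h$ holomorphic, the formula for $Y_{ss'}$ turns \eqref{res} into
\begin{equation}\label{lin}
(y-Y)\xi=q\,h(q^2X)v .
\end{equation}
This proves (2). The conditions in (3) hold for $K_P$ by (2), and are preserved under right multiplication by $\cR$. Conversely, they force the first nonzero coefficient to be holomorphic. We remove it by subtracting an element of $K_P\cR$, and continue.

The coordinate ring of $\cM$ is generated by $\det Y^{-1}$ and the functions $\tr A$ and $wAv$, where $A$ is a word in $X^{\pm1},Y$. If $A$ has $b>0$ letters $Y$, applying \eqref{cm} to $XAX^{-1}$ expresses $(1-q^{-2b})\tr A$ through functions $wA'v$. Reordering by \eqref{cm} makes these polynomials in the $wX^iY^jv$. The latter are read off from $Q_P$ and the $G_b$. Applying this also to $\rho P$ gives (4).
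\end{proof}

\subsection{The bilinear identity}
For any $P\in\cM$ and $y\in\C^\times$, let $W_y(P)$ be the space of functions $h+w(x-X)^{-1}\xi$ satisfying \eqref{lin}, where $h$ is holomorphic on small discs around $\spec X\cup q^2\spec X$. Put $W^*_y(P)=\{\psi(1/x):\psi\in W_y(\iota_1P)\}$. On $\cM^\circ$ the first space is described by \eqref{res} and the second by $\Res_s\psi^*=-y^{-1}c_s\psi^*(s/q^2)$.

\begin{Lem}\label{bil}
If $P^\nu\to P$, then $W_y(P)$ is the set of limits of sequences $\psi^\nu\in W_y(P^\nu)$, with uniform convergence on the boundaries of the discs. The same holds for $W_y^*$. For $\psi\in W_y(P)$ and $\psi^*\in W^*_y(P)$, the residues of $\psi(qx)\psi^*(x/q)\,dx/x$ at the points of $q^{\pm1}\spec X$ add up to zero.
\end{Lem}
\begin{proof}
Choose convergent representatives of $P^\nu$. By Lemma \ref{irr}, the map $(h,\xi)\mapsto(y-Y)\xi-qh(q^2X)v$ is onto $\C^N$, already for polynomial $h$. Hence every solution of \eqref{lin} deforms. By the same lemma, $\psi$ determines $\xi$. So if $\psi^\nu$ converges then $\xi^\nu$ is bounded, since otherwise rescaling would give $\psi=0$ with $\xi\neq0$. This proves the first claim. On $\cM^\circ$ the residues at $s/q$ and $qs$ cancel, and the general case follows by continuity.
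\end{proof}

\subsection{Doubled spectra}
Call a polynomial \emph{doubled} if it equals $A(qy)A(y/q)$ for a monic $A$ of degree $k$. Since $q^j+q^{-j}\ne0$, the coefficients of $A$ are polynomials in those of the product. Thus being doubled is a Zariski closed condition.

\begin{Lem}\label{double}
Let $P\in\cM$, and let $s$ be an eigenvalue of $X$ of multiplicity $r$ with $q^2s\notin\spec X$. Let $f_\lambda=1+\lambda(x-s)^{r-1}$ near $s$, and $f_\lambda=1$ near the other eigenvalues. Then $\det(y-Yf_\lambda(X))$ is doubled for only finitely many $\lambda$.
\end{Lem}
\begin{proof}
If $\eta X=s\eta$, then $\eta Y(qs-q^{-1}X)=(\eta v)w$, so $\eta v=0$ implies $\eta=0$. Hence $X$ has one Jordan block at $s$, and $f_\lambda(X)=1+\lambda\xi\eta$ for a right and a left eigenvector. The determinant has degree at most one in $\lambda$. If it is doubled infinitely often, it is doubled identically, so its degree in $\lambda$ is even and therefore zero. This means $\eta Y^j\xi=0$ for all $j\ge1$. Put the identity
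\[
q^jXY^j-q^{-j}Y^jX=\sum_{i=0}^{j-1}q^{j-1-2i}\,Y^ivwY^{j-1-i}
\]
between $\eta$ and $\xi$. It shows that the product of the power series $\sum_i(\eta Y^iv)(u/q)^i$ and $\sum_i(wY^i\xi)(qu)^i$ is zero. This contradicts Lemma \ref{irr}.
\end{proof}

\section{Branes, Boundaries and Their Duality}\label{S4}

We define four irreducible subvarieties of $\cM\times\cM$. Each is the closure of an explicit set, which we call its \emph{chart}. In a chart all displayed factors $\varphi,\theta$ are required to be finite and nonzero.

\subsection{Five-branes}
Let $\DF(a)$ be the closure of the set of pairs $(P,\varphi(x/a)\cdot P)$, and let $\NS(z)=\sigma\DF(z)$. Both have dimension $2N$. A general point $(P,P')$ of $\NS(z)$ has $Y'=Y$ and $X'=\varphi(Y/z)X$. Applying $\rho$ and reversing the pair preserves $\DF(a)$ and takes $\NS(z)$ to $\NS(1/z)$. Doing the same with $\iota_\tau$ takes $\DF(a)$ to $\DF(\tau/a)$ and preserves $\NS(z)$.

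By \eqref{cm}, $X'$ is conjugate to $q^{-1}X+(Y-qz)^{-1}vw$. Writing $Q=Q_P$ and $Q'=Q_{P'}$, we get
\begin{equation}\label{FQ}
F_P(x,qz)=q^NQ'(x/q)/Q(x).
\end{equation}
The value $F_P(q^2s,qz)$ is generically nonzero, as one sees by scaling $Y$ to zero. So \eqref{res}, and its image under $\rho$, give
\begin{equation}\label{ns}
\bar p_s=z/\varphi(s/\spec X'),\qquad p'_{s'}=z\,\varphi(s'/\spec X).
\end{equation}
By dimension the two spectra are independent, and we take \eqref{ns} as the chart. Equivalently,
\begin{equation}\label{Lam}
qc_s=\Res_{qs}\Lambda,\qquad c'_{s'}=-\Res_{s'}\Lambda,\qquad \Lambda(x)=qz\,\frac{Q(qx)Q'(x/q^2)}{Q(x/q)Q'(x)}.
\end{equation}

\subsection{Orientifolds and forks}
In the rest of this section $(z,a)=(z_1,a_0)$.

\begin{Def}
The \emph{orientifold} $\cO(z,\tau,a)$ is the closure of the set of pairs $(P_0,\varphi(x/z)\cdot P_0)$, where $P_0\in\cM^\circ$ satisfies
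\begin{align*}
&p_t=a\prod_{t'\ne t}\varphi(tt'/\tau)&&\text{if }\e=1,\\
&\spec X\text{ consists of pairs }t,\ \bar t=\tau/t,\text{ and }Y_{tt}=\theta(t/\bar t)Y_{\bar t\bar t}&&\text{if }\e=0.
\end{align*}
The \emph{fork} $\cF(z,\tau,a)$ is the closure of the following set of pairs $(P_0,P_1)$. The point $P_1=(X,Y)\in\cM^\circ$ has $\spec X=\bs^0\sqcup\bs^1$, with $k$ roots in each part, and
\begin{equation}\label{fork}
\bar p_s=\frac\tau z\,\varphi(s/a)^\e\,\Theta(s)\quad(s\in\bs^0),\qquad \bar p_s=z\,\Theta(s)\quad(s\in\bs^1).
\end{equation}
The other point is $P_0=(\varphi(Y/z)^{-1}X,Y)$.
\end{Def}

Both varieties are irreducible of dimension $N$. The next lemma shows in particular that $P_0$ is defined for general $P_1$.

\begin{Lem}\label{gen}
At a very general point of \eqref{fork}, the eigenvalues $t$ of $Y$ lie in $N$ distinct orbits, different from those of $z$ and $\tau/z$, and $t^2\notin\tau q^\Z$. If $\e=1$, then also $tt'\notin\tau q^\Z$ for any two eigenvalues.
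\end{Lem}
\begin{proof}
It suffices to violate each of these countably many relations at one point. Group the roots into pairs $s_r\in\bs^0$, $s_r(1-\delta_r)\in\bs^1$ with $1\gg|\delta_1|\gg\dots\gg|\delta_k|$, and let $|s_{r+1}/s_r|\to\infty$. In the basis with all $w_s=1$, the matrix $Y$ becomes block triangular. The $r$th block has determinant $\tau\varphi(s_r/a)^\e$ and trace
\[
(q-q^{-1})\big(\tau z^{-1}\varphi(s_r/a)^\e-z\big)\,\delta_r^{-1}+O(1).
\]
Take all $s_r$ on one ray which avoids the points where $\varphi(x/a)\in\{0,\infty,z^2/\tau\}$. Then the eigenvalues have sizes $|\delta_r|^{\pm1}$. This violates any given relation, except one for the product within a block. For $\e=1$, slide all the roots together along the ray from $0$ to $\infty$. The estimates are uniform, so each such product varies analytically. It moves from near $\tau/q$ to near $q\tau$, so it is not constant.
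\end{proof}

Let $Q_0,Q_1$ be the monic polynomials of $\bs^0,\bs^1$, and put
\[
\Lambda_0=\frac{q\tau}z\,\varphi(x/a)^\e\,\frac{Q_1(q^2x)Q_0(x/q^2)}{Q_0(x)Q_1(x)},\qquad
\Lambda_1=qz\,\frac{Q_0(q^2x)Q_1(x/q^2)}{Q_0(x)Q_1(x)} .
\]
By \eqref{lax} and \eqref{fork}, for $s\in\bs^i$ we have
\begin{equation}\label{forkres}
c_s(P_1)=-\Res_s\Lambda_i,\qquad c_s(\rho P_1)=\frac{\Res_s\Lambda_{1-i}}{\tau\varphi(s/a)^\e}.
\end{equation}
Hence $q^NQ_0(x/q^2)/Q_1(x)$ satisfies \eqref{res} for $\rho P_1$ and $y=q/z$. At the points of $\bs^0$ both sides vanish. Lemma \ref{baker}(2) and \eqref{FQ}, applied to $(\rho P_1,\rho P_0)\in\NS(1/z)$, now give
\begin{equation}\label{Q0}
Q_{P_0}(x)=Q_0(qx)Q_0(x/q).
\end{equation}
So the coefficients of $Q_0$ and $Q_1$ are regular functions on all of $\cF$.

\subsection{Intertwining relations}
Write $K^f$ for the result of the substitution $D\mapsto f(x)D$ in $K$.

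\begin{Prop}\label{int}
The following relations hold.
\begin{enumerate}
\item[(a)] $K_P^f\in K_{f\cdot P}\cR_O$, if $f$ is given by invertible germs at the points of $O\cup\spec X$.
\item[(b)] $(x-qa)K_{P'}^{\,q}\in K_P\cR$ for $(P,P')\in\DF(a)$.
\item[(c)] $(1-\Lambda D)K_P(x/q)=K_{P'}(1-qzD)$ for $(P,P')\in\NS(z)$.
\item[(d)] $UK_{P_1}\in K_{\hat P}\cR$ for $(P_0,P_1)\in\cF$, where $\hat P=\tau q^{-\e}\cdot\rho P_1$ and
\[
U=(x-qa)^\e\big[(1-\Lambda_0D)^{-1}+(1-\Lambda_1D)^{-1}-1\big].
\]
\end{enumerate}
\end{Prop}
\begin{proof}
Holomorphy passes to limits by the maximum principle. So we may work at a very general point of the chart and use Lemma \ref{baker}(3). Parts (a) and (b) are then immediate.

In (c), the zeros of $Q(qx)$ in $\Lambda$ cancel the shifted poles, and the poles at $qs$ cancel by \eqref{Lam}. The conditions at $s'$ hold by \eqref{Lam}, because $\Lambda(q^2s')=0$. The resulting element of $\cR$ has rational coefficients which are regular at $0$ and $\infty$. It therefore equals its value $1-qzD$ at infinity.

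For (d), put $\chi_i=(1-\Lambda_iD)^{-1}K_{P_1}$, so that $\chi_{i,b}(x)=G_b(x)+\Lambda_i(x)\chi_{i,b-1}(q^2x)$. For $s\in\bs^i$ we have $\Lambda_i(q^2s)=0$, hence $\chi_{i,b}(q^2s)=G_b(q^2s)$. By \eqref{forkres}, $\chi_i$ is then regular at $s$. Induction on $b$ shows that $\chi_1$ has only simple poles, in $\bs^0$, and that $\chi_0$ has only simple poles, in $\bs^1$ and (if $\e=1$) at $qa$. Indeed, the shifts of these poles are zeros of $\Lambda_i$.

Let $\psi=\chi_0+\chi_1-K_{P_1}=\chi_i+\Lambda_{1-i}D\chi_{1-i}$. For $s\in\bs^i$ we obtain
\[
\Res_s\psi_b=(\Res_s\Lambda_{1-i})\,\chi_{1-i,b-1}(q^2s)=(\Res_s\Lambda_{1-i})\,\psi_{b-1}(q^2s).
\]
Multiplication by $x-qa$ removes the extra pole and divides this constant by $q\varphi(s/a)$. Comparison with \eqref{forkres} proves (d).
\end{proof}

\subsection{Duality of the boundaries}
\begin{Thm}\label{boundary}
For $\e=0$ and for $\e=1$, we have $\sigma\cF(z,\tau,a)=\cO(z,\tau,a)$.
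\end{Thm}
\begin{proof}
By irreducibility and dimension, it suffices to show that $\sigma$ sends a very general point of $\cF$ into $\cO$. Choose $P_1$ as in Lemma \ref{gen}. Write $F=F_{P_1}$ and $\hat F=F_{\hat P}$. For $t\in\spec Y$ let $d_t=c_t(\sigma P_1)=(q^2-1)tX_{tt}$, where $X_{tt}$ is taken in an eigenbasis of $Y$. By Lemma \ref{baker},
\begin{equation}\label{yres}
\Res_{y=t}F(x,y)=x^{-1}d_t\,F(x,q^2t).
\end{equation}

We claim that $\chi_i(x,y)=\sum_b\chi_{i,b}(x)y^{-b}$ satisfies \eqref{yres} too. Its coefficients lie in a finite-dimensional space of rational functions of $x$, and $(1-y^{-1}\Lambda_iD)\chi_i=F$. For $y\notin\Lambda_i(\infty)q^{2\Z}$ this operator is injective on rational functions, by comparison of leading terms at $x=\infty$. So $\chi_i$ is rational in $y$, has at most a simple pole at $t$, and is regular at $q^2t$. Both $\Res_{y=t}\chi_i$ and $x^{-1}d_t\chi_i(x,q^2t)$ are sent by $1-t^{-1}\Lambda_iD$ to the right side of \eqref{yres}. They are therefore equal. Consequently $\Psi=(x-qa)^\e(\chi_0+\chi_1-F)$ also satisfies \eqref{yres}.

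The element of $\cR$ in Proposition \ref{int}(d) has rational coefficients, regular at $0$ and $O(x^\e)$ at infinity. They are polynomials of degree at most $\e$. Hence
\begin{equation}\label{Psi}
\Psi(x,y)=e_0(y)\hat F(x,y)+x\,e_1(y)\hat F(x,y/q^2),
\end{equation}
with $e_1=0$ if $\e=0$.

Let $\e=0$. Setting $x=\infty$ gives
\[
e_0(y)=\frac{y^2-q^2\tau}{(y-qz)(y-q\tau/z)} .
\]
This is finite and nonzero at $t$ and $q^2t$. By \eqref{yres} for $\Psi$, the function $\hat F$ has a pole at $y=t$. So $\bar t=\tau/t\in\spec Y$. The constant in the analogue of \eqref{yres} for $\hat F$ is $(q^2-1)tX_{\bar t\bar t}$. Comparing residues, we find
\[
\frac{X_{tt}}{X_{\bar t\bar t}}=\frac{e_0(t)}{e_0(q^2t)}=\theta(t/\bar t)\,\frac{\varphi(t/z)}{\varphi(\bar t/z)} .
\]
This is the condition defining $\cO$.

Let $\e=1$. Setting $x=\infty$ and $x=0$, and using Lemma \ref{baker}(1), gives
\begin{align*}
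e_1(y)&=\frac{y^2-q^3\tau}{(y-qz)(y-q^2\tau/z)},\\
e_0(y)&=-qa\,\frac{y^2-q\tau}{(y-qz)(y-\tau/z)}\prod_{t'\in\spec Y}\frac{q^{-1}y-qt'}{y-t'}\,\varphi(yt'/\tau).
\end{align*}
By Lemma \ref{gen}, $\hat F$ is regular on the orbit of $t$. Since $e_0(q^2t)=0$, condition \eqref{yres} for \eqref{Psi} reads $\Res_te_0=d_t\,e_1(q^2t)$. Therefore
\[
X_{tt}=a\,\varphi(t/z)\prod_{t'\ne t}\varphi(tt'/\tau)\,\frac{q^{-1}t-qt'}{t-t'},
\]
which is again the condition defining $\cO$.
\end{proof}

For the right end of the row we use $\e'$ in place of $\e$. Define $\cF'$ and $\cO'$ by applying $\rho$ to $\cF(1/z_n,1/\tau',a_{m+1})$ and to $\cO(z_n,\tau',1/a_{m+1})$ respectively, and reversing the pairs. The inversion $I(X,Y)=(X^{-1},Y^{-1})$ inverts the coordinates $s,p_s,\bar p_s$, hence the three parameters of a fork. Since $\sigma\rho=\rho\sigma I$, Theorem \ref{boundary} gives $\sigma\cF'=\cO'$.

\section{Opers of Affine Type $D$ and the Quantum/Classical Duality}\label{S5}

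\subsection{The space of opers}
Attach a variety to each of the $\ell=n+m$ letters of the row as follows.
\[
\begin{array}{c|cccc}
&z_1&z_i\ (1<i<n)&a_j&z_n\\ \hline
\text{A-model}&\cF&\NS(z_i)&\DF(a_j)&\cF'\\
\text{B-model}&\cO&\DF(z_i)&\NS(a_j)&\cO'
\end{array}
\]
Let $\mathcal X$ be the product of these varieties, and write a point of the $l$th factor as $(P^+_{l-1},P^-_l)$. We abbreviate $P_0=P_0^+$ and $P_\ell=P_\ell^-$. The indices $0<l<\ell$ label the gaps between letters.

\begin{Def}
An \emph{oper} is a point of $\mathcal X$ with $P_l^+=P_l^-$ in every gap. The sets of opers are denoted $\Op_A$ and $\Op_B$.
\end{Def}

The name refers to Proposition \ref{int}(c): the operators $K_P$ transform the Miura factors $1-\Lambda D$ into constant ones, as in the $Z$-twisted condition of \cite{KZ2}. The number of gluing equations is $2N(\ell-1)=\dim\mathcal X$. So an isolated oper has a \emph{multiplicity}, the local degree of these equations. By Section \ref{S4}, $\sigma$ identifies the two varieties $\mathcal X$ together with their gluing equations. Thus
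\begin{equation}\label{sig}
\sigma:\Op_A\xrightarrow{\ \sim\ }\Op_B,\quad\text{with multiplicities.}
\end{equation}

Let $\Gamma$ be the space of perturbations with one polynomial for each \emph{segment}. Choose one gap in each segment. A \emph{$g$-oper}, for $g\in\Gamma$, is defined by changing the equations at these gaps to $P_l^+=e^{g}\cdot P_l^-$. Its \emph{roots} in a segment are the eigenvalues of $X_l$ there. In an end segment of the A-model they are divided between the two nodes by \eqref{Q0}.

Call a configuration \emph{simple} if it is nondegenerate and no two roots in one segment have ratio $1$ or $q^2$. The last condition is new only for the end segments of the A-model. Over simple configurations each factor of $\mathcal X$ is smooth and is given by the formulas of its chart. For a fork, $P_0$ is then recovered from Proposition \ref{int}(c). Substituting these formulas into the gluing equations gives exactly the perturbed equations \eqref{betheA} and \eqref{betheB}. Hence
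\begin{equation}\label{simple}
\{g\text{-opers with simple roots}\}=\{\text{simple solutions of the $g$-perturbed equations}\},
\end{equation}
with the same local multiplicities. The next two propositions extend this to all roots.

\subsection{Unfolding}
We extend a $g$-oper to a two-sided infinite list of points of $\cM$.

In the A-model take $P_1^-,P_1^+,\dots,P_{\ell-1}^+$, continue with their images under $\rho$ in reverse order, and repeat periodically. Any two neighbors are linked by one of the relations of Proposition \ref{int}. At a link of type (d), the point which plays the role of $P_1$ is on the right.

In the B-model take $P_0,\dots,P_\ell$ and reflect repeatedly at the two ends, by the group generated by $\iota_\tau$ and $\iota_{\tau'}$. On the chart of $\cO$ we have
\begin{equation}\label{unf}
\begin{aligned}
&P_0=\theta(x^2/\tau)\cdot\iota_\tau P_0&&\text{if }\e=0,\\
&\big(\varphi(\tau/x^2)\cdot\iota_\tau P_0,\ \varphi(x^2/\tau)\cdot P_0\big)\in\NS(a_0)&&\text{if }\e=1.
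\end{aligned}
\end{equation}
Call an orbit $O$ \emph{special} at a D5 link if it contains the mass of that link. Call it special at a reflection $x\mapsto c/x$ if $x^2\in cq^\Z$ on $O$. If $O$ is not special at a reflection, \eqref{unf} links the two sides over $\cR_O$ by a composite of relations (a) and (c). This extends from the chart to its closure. By the independence of the parameters,
\begin{equation}\label{once}
\begin{gathered}
\text{in the B-model, each orbit is special at no more than one link,}\\
\text{and contains roots of only finitely many members of the list.}
\end{gathered}
\end{equation}

\begin{Prop}\label{rigid}
Consider a sequence of $g^\nu$-opers in either model. If the $g^\nu$ converge and the roots converge in $\C^\times$, then the opers converge. In particular, a $g$-oper is determined by $g$ and its roots.
\end{Prop}
\begin{proof}
We show by induction on $b$ that $G_b$ converges for every member of the list. Each link has the form $UK=K'E$. Here $K,K'$ are the two operators $K_P$, up to substitutions $D\mapsto fD$ and $x\mapsto x/q$, and $E$ is holomorphic, except on special orbits in the B-model. The series $U=u(x)+O(D)$ depends only on the roots, and $u$ is $1$ or $x-qa$ for a mass $a$. The coefficient of $D^b$ shows that
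\begin{equation}\label{rec}
u(x)K_b(x)-u(q^{2b}x)K'_b(x)-E_b(x)
\end{equation}
is expressed through $U$ and through $K_j,K'_j,E_j$ with $j<b$. As part of the induction, these converge locally uniformly off a finite set. So does \eqref{rec}, and so will $E_b$ once the $G_b$ converge.

Call a member \emph{good at $s$} if the principal part of its $G_b$ in a small disc around $s$ converges. This is automatic if $s$ is not a limit of its roots. Follow $s$ along the list, multiplying it by $q$ whenever an NS5 link is crossed from left to right. By \eqref{rec}, goodness passes across a link in both directions, except at special orbits in the B-model and in the following two cases. At a link with $u=x-qa$ it may fail to pass from left to right if $s=qa$, and from right to left if $s=q^{1-2b}a$.

In the A-model the point drifts along its orbit, so the members far away in either direction are good there. Suppose a given member were cut off from both directions. The two obstructions would involve the same mass $a$, since different masses lie in different orbits. The point would then move from $qa$ on the left to $q^{1-2b}a$ on the right. This is impossible, because its exponent never decreases. In the B-model, \eqref{once} provides an unobstructed direction in which the distant members are good. So all members are good everywhere, which completes the induction.

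The same argument applies after $\rho$, which gives an oper for the reversed row. Lemma \ref{baker}(4) now proves convergence. For the end points $P_0,P_\ell$ of the A-model we also use \eqref{Q0} and Proposition \ref{int}(c). Uniqueness follows by alternating two opers in one sequence.
\end{proof}

\subsection{Generic perturbations}
\begin{Prop}\label{generic}
In either model, the pairs consisting of $g\in\Gamma$ and a $g$-oper with non-simple roots form an analytic set of dimension less than $\dim\Gamma$. The same holds for the non-simple points of $\mathcal B$ lying over $\Gamma$.
\end{Prop}
\begin{proof}
\emph{Clusters.} Join two roots if they lie in one segment and have ratio $1$ or $q^{\pm2}$, or lie in consecutive segments and have ratio $q^{\pm1}$. The connected components are called clusters. In the B-model we do this on the unfolded diagram, and count clusters up to its symmetries. By \eqref{unf}, that diagram is an infinite linear unitary quiver, with extra flows that are invertible off the special orbits.

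A cluster is \emph{anchored at a mass} if it contains a root $q^{\pm1}a$, where $a$ is a mass of the node of that root. In the B-model it is \emph{anchored at a boundary} if it contains a root of a boundary node whose orbit is special at that reflection. Otherwise it is \emph{floating}. A cluster fixed by a nontrivial symmetry is fixed by a reflection, and so is anchored at a boundary. At the distinct points of all other clusters, in each segment, the values and first derivatives of the perturbation are independent linear functions on $\Gamma$.

There are countably many patterns of clusters. A pattern with $c$ floating clusters depends on at most $c$ parameters. A non-simple configuration has a cluster $C$ which is anchored or has at least two roots. By Proposition \ref{rigid}, it suffices to find $c+1$ independent conditions on $g$ and the $c$ parameters.

\smallskip
\emph{The product condition.} Let $\Sigma$ be a union of maximal strings of $\spec X$. The product $\prod_{s\in\Sigma}p_s$ extends holomorphically to a neighborhood of $P$. Indeed, it is the determinant of the corresponding diagonal block of $Y$, times an invertible function of the eigenvalues. It is nonzero, because it divides $\det Y$.

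Now multiply the formulas of the charts over a floating cluster. The factors internal to the cluster cancel, and the others are invertible. The resulting identities therefore hold on the closures. Gluing them, we find that
\begin{equation}\label{prod}
\textstyle\prod_{s}e^{g(s)},\text{ taken over a floating cluster, is determined by the roots.}
\end{equation}
This gives $c$ conditions.

\smallskip
\emph{The $QQ$ condition.} Take a node with root polynomial $Q$, and let $\Pi$ be the monic polynomial of its masses and adjacent roots. Put $H(x)=\Pi(x)/(Q(qx)Q(x/q))$. Let $\Sigma=\{s,\dots,q^{2r-2}s\}$ be a maximal string of roots of $Q$ whose cluster is not anchored at a boundary. We claim that
\begin{equation}\label{qq}
\sum_{i=0}^rH(q^{2i-1}x)\prod_{j=0}^{i-1}\gamma(q^{2j}x)\quad\text{is holomorphic at }x=s,
\end{equation}
where $\gamma$ is $e^g$ times an invertible germ independent of $g$.

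The following facts are checked on the charts, by \eqref{Lam} and \eqref{forkres}. They extend to the closures by Lemma \ref{bil}.
\begin{itemize}
\item On $\NS(z)$, we have $Q'(x/q)/Q(x)\in W_{qz}(P)$ and $Q(qx)/Q'(x)\in W^*_{qz}(P')$.
\item On $\DF(a)$, we have $(x-qa)W_y(P')\subset W_{qy}(P)$.
\item $hW_y(P)\subset W_y(f\cdot P)$ whenever $h(x)=f(x)h(q^2x)$ near $\spec X$. This also lets us change $y$.
\item On $\cF$, the functions $Q_0(q^2x)/Q_1(x)$ and $(qx-a_0)^\e Q_1(q^2x)/Q_0(x)$ lie in $W^*_y(P_1)$, for $y=qz_1$ and $y=q^{1-\e}\tau/z_1$ respectively.
\end{itemize}
The flows in \eqref{unf} are handled in the same way, with $h=0$ near the special orbits. The right fork reduces to the left one by $\rho$.

Thus the right end of the segment supplies a function $\psi$, which we transport to the left end. There we have a function $\psi^*$. Multiply $\psi^*$ by germs $h$ which satisfy $h(x)=h(x/q^2)$ near $\Sigma$ and vanish away from $\Sigma\cup q^{-2}\Sigma$. The product still lies in $W_y^*$. At a fork this uses the fact that both sides of the residue condition vanish at the roots of the other node. Now $\psi(qx)\psi^*(x/q)$ equals $\tilde hH$, where $\tilde h(qx)=\gamma(x)\tilde h(x/q)$ near $\Sigma$, the germ of $\tilde h$ at $s/q$ is arbitrary, and $\tilde h=0$ away from $q^{\pm1}\Sigma$. The bilinear identity gives \eqref{qq}.

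For nondegenerate solutions, \eqref{prod} and this residue identity follow directly from the Bethe equations. By continuity, \eqref{prod} and \eqref{qq} also hold on $\mathcal B$.

\smallskip
\emph{Clusters not anchored at a boundary.} Order the roots of $C$ by their exponents of $q$. For a highest root $s$, the function $H$ of its node has a pole at $qs$, unless $qs$ is a mass. For a lowest root $s'$ there is a pole at $s'/q$, unless $s'/q$ is a mass. The orbit contains at most one mass, so $H$ has a pole for some string of $C$. The leading polar coefficient of \eqref{qq} is then a nonzero polynomial in the values of $\gamma$ on that string.

If $C$ is anchored at a mass, its vanishing is the required extra condition. The same is true if $C$ is floating and meets two segments, since \eqref{prod} involves both of them.

Suppose $C$ is floating and lies in one segment. Then $\Pi$ cancels no poles. Assume first that some term of \eqref{qq} has a multiple pole, and let $i$ be the last index with a pole of maximal order. The leading terms must cancel, so $i\ge1$. The next polar coefficient contains $g'(q^{2i-2}s)$ with a nonzero coefficient. This condition is independent of \eqref{prod}.

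If there is no multiple pole, every string is a single simple root. So $C$ consists of roots of the two nodes of a fork. Each of them obeys its own Bethe equation, which fixes $e^{g(s)}$. If $C$ contains two distinct points, this gives two conditions. Otherwise $C$ is one common root $s$ of the two nodes. The ratio of its two equations does not involve $g$. It is a nontrivial condition on $s$, since as $s\to\infty$ it would put the ratio of the two twists in $q^\Z$.

\smallskip
\emph{Clusters anchored at a boundary.} By symmetry we may assume that $C$ is anchored at the left boundary. Choose a root $s\in C$ of node $0$, of multiplicity $r$, such that $q^2s$ is not a root of that node. Let $\delta g$ be a perturbation at node $0$ which, modulo the root polynomial, equals $(x-s)^{r-1}$ at $s$ and $0$ at the other roots. It does not affect \eqref{prod}. It suffices to show that on a line $g+\lambda\,\delta g$ only countably many points admit an oper with the given roots.

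Take such opers for $g$ and for $g+\lambda\,\delta g$, with first points $P_0$ and $\tilde P_0$. A flow depends only on the class of its function modulo the root polynomial. So we may represent the two perturbations by germs which agree everywhere, except at the point $s$ of node $0$.

For an orbit $O$, use \eqref{once} to choose a half of the list, starting at $P_0$, on which $O$ is never special. Far along it, $K_P$ is a unit of $\cR_O$. The links then determine the module $K_{P_0}\cR_O$ from the roots and the germs on this half. If $s\notin O$, the altered germ does not occur, because $O$ would be special at the reflection next to it. If $s\in O$, we move to the right, and the altered germ occurs only in the first segment.

Hence $K_{\tilde P_0}\cR_O=K_{f\cdot P_0}\cR_O$ for all $O$, where $f=e^{-\lambda\delta g}$. The series $K_{\tilde P_0}^{-1}K_{f\cdot P_0}$ has rational coefficients without poles and equals $1$ at infinity. So $\tilde P_0=f\cdot P_0$. By Theorem \ref{boundary} and \eqref{Q0}, the characteristic polynomial of $\tilde Y_0$ is doubled. By Lemma \ref{double}, this happens for only countably many $\lambda$.
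\end{proof}

\subsection{Quantum/Classical Duality}
\begin{Thm}\label{qc}
Taking roots gives bijections of finite sets $\Op_A\to\Vac_A$ and $\Op_B\to\Vac_B$. Both preserve multiplicities.
\end{Thm}
\begin{proof}
The space of all $g$-opers is cut out of $\mathcal X\times\Gamma$ locally by $\dim\mathcal X$ equations. Each of its components has dimension at least $\dim\Gamma$. By Proposition \ref{generic}, the points with simple roots are dense. So by \eqref{simple} the roots of an oper form a vacuum. Both maps are injective by Proposition \ref{rigid}.

A vacuum of the B-model is by definition a limit of simple solutions with $g\in\Gamma$. The same is true in the A-model. Indeed, by Lemma \ref{finite}, near a vacuum $\mathcal B$ is a finite branched cover of the space of all perturbations. By Proposition \ref{generic}, its points over almost every small $g\in\Gamma$ are simple. In both models the corresponding $g$-opers converge by Proposition \ref{rigid}. This proves surjectivity. All four sets are finite by Lemma \ref{finite} and \eqref{sig}.

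The simple solutions over $\Gamma$ form a manifold. By Sard's theorem, for almost all small $g\in\Gamma$ all solutions near a vacuum are simple and transverse. In the A-model their number is therefore the degree of the branched cover. So in both models it is the number in Definition \ref{vac}. By \eqref{simple} and Proposition \ref{rigid}, it is also the number of $g$-opers near the corresponding oper. This equals the local degree of the gluing equations.
\end{proof}

\section{3d Mirror Symmetry}\label{S6}

\begin{Thm}\label{main}
For any $k,n,m,\e,\e'$ and any row of letters as in Section \ref{S2}, with multiplicatively independent parameters, there is a bijection
\[
\Vac_A\ \cong\ \Vac_B
\]
which preserves multiplicities. Corresponding vacua come from a unique oper $(X_l,Y_l)_{0\le l\le\ell}\in\Op_A$. The roots of the A-model are the eigenvalues of the matrices $X_l$, $0<l<\ell$, and the roots of the B-model are the eigenvalues of the matrices $Y_l$.
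\end{Thm}
\begin{proof}
Combine Theorem \ref{qc} with \eqref{sig}.
\end{proof}

In the formulation of \cite{GK}, mirror symmetry should also exchange the momenta conjugate to the masses and to the twists. For the parameters of the five-branes this takes the following form.

\begin{Cor}
Let $\pi_i$ be the product of the A-roots in the $i$th segment, and put $\pi_0=(\prod\bs^0)^2$, $\pi_n=(\prod\bs^n)^2$. For corresponding vacua,
\[
\frac{\prod\bt^j}{\prod\bt^{j-1}}=\prod_s\varphi(s/a_j)\quad(1\le j\le m),\qquad
\frac{\pi_i}{\pi_{i-1}}=\prod_t\varphi(t/z_i)\quad(1\le i\le n).
\]
Here $s$ runs over the A-roots in the segment containing $a_j$, and $t$ over the B-roots in the segment containing $z_i$. Each formula holds whenever its factors are finite.
\end{Cor}
\begin{proof}
On $\DF(a)$ we have $\det Y'\det(X-qa)=\det Y\det(qX-a)$. Apply this identity and its image under $\sigma$, and use \eqref{Q0} at the ends.
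\end{proof}

Finally take $m=0$, $\e=1$, $\e'=0$ and normalize $\tau'=1$. Theorem \ref{main} becomes Theorem \ref{intro}, and the chart of $\cO$ makes the bijection explicit.

\begin{Cor}
Let $t_1,\dots,t_k$ be a nondegenerate solution of \eqref{adhm}. For $0\le i\le n$, let $L_i$ be the $2k\times2k$ Lax matrix \eqref{lax} with coordinates $t\in\{t_a^{\pm1}\}$ and momenta
\[
p_t=a_0\prod_{t'\ne t}\varphi(tt'/\tau)\prod_{r=1}^i\varphi(t/z_r).
\]
Then the Baxter polynomials of the mirror vacuum of the affine $D_n$ quiver are determined by
\[
\det(x-L_i)=
\begin{cases}
Q_0(qx)\,Q_0(x/q),& i=0,\\
Q_0(x)\,Q_1(x),& i=1,\\
Q_i(x),& 2\le i\le n-2,\\
Q_{n-1}(x)\,Q_n(x),& i=n-1,\\
Q_n(qx)\,Q_n(x/q),& i=n.
\end{cases}
\]
\end{Cor}

\begin{thebibliography}{DHKM}
\bibitem[BHOO]{BHOO} J. de Boer, K. Hori, H. Ooguri, Y. Oz, \emph{Mirror symmetry in three-dimensional gauge theories, quivers and D-branes}, Nucl. Phys. B \textbf{493} (1997), 101--147.
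\bibitem[CG]{CG} R. Comi, S. Garavaglia, \emph{Algorithmic mirror dualization through bad theories: symplectic theories and antisymmetric matter}, arXiv:2612.29349.
\bibitem[DD]{DD} A. Dey, J. Distler, \emph{Three dimensional mirror symmetry and partition function on $S^3$}, JHEP \textbf{10} (2013), 086.
\bibitem[DHKM]{DHKM} A. Dey, A. Hanany, P. Koroteev, N. Mekareeya, \emph{Mirror symmetry in three dimensions via gauged linear quivers}, arXiv:1402.0016.
\bibitem[GK]{GK} D. Gaiotto, P. Koroteev, \emph{On three dimensional quiver gauge theories and integrability}, arXiv:1304.0779.
\bibitem[GW]{GW} D. Gaiotto, E. Witten, \emph{S-duality of boundary conditions in $\mathcal N=4$ super Yang--Mills theory}, Adv. Theor. Math. Phys. \textbf{13} (2009), 721--896.
\bibitem[HZ]{HZ} A. Hanany, A. Zaffaroni, \emph{Issues on orientifolds: on the brane construction of gauge theories with $SO(2n)$ global symmetry}, JHEP \textbf{07} (1999), 009.
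\bibitem[Il]{Il} P. Iliev, \emph{$q$-KP hierarchy, bispectrality and Calogero--Moser systems}, J. Geom. Phys. \textbf{35} (2000), 157--182.
\bibitem[IS]{IS} K. Intriligator, N. Seiberg, \emph{Mirror symmetry in three dimensional gauge theories}, Phys. Lett. B \textbf{387} (1996), 513--519.
\bibitem[Ka]{Ka} A. Kapustin, \emph{$D_n$ quivers from branes}, JHEP \textbf{12} (1998), 015.
\bibitem[KOSY]{KOSY} A. Kuniba, M. Okado, J. Suzuki, Y. Yamada, \emph{Difference $L$ operators related to $q$-characters}, J. Phys. A \textbf{35} (2002), 1415--1435.
\bibitem[KPSZ]{KPSZ} P. Koroteev, P. Pushkar, A. Smirnov, A. Zeitlin, \emph{Quantum K-theory of quiver varieties and many-body systems}, Selecta Math. \textbf{27} (2021), 87.
\bibitem[KrZ]{KrZ} I. Krichever, A. Zabrodin, \emph{Monodromy free linear equations and many-body systems}, arXiv:2211.17216.
\bibitem[KSS]{KSS} P. Koroteev, M. Shim, R. Singh, \emph{$q$-Opers and quantum/classical duality beyond type A}, arXiv:2609.04739.
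\bibitem[KSZ]{KSZ} P. Koroteev, D. Sage, A. Zeitlin, \emph{$(SL(N),q)$-opers, the $q$-Langlands correspondence, and quantum/classical duality}, arXiv:1811.09937.
\bibitem[KZ1]{KZ1} P. Koroteev, A. Zeitlin, \emph{3d mirror symmetry for instanton moduli spaces}, arXiv:2105.00588.
\bibitem[KZ2]{KZ2} P. Koroteev, A. Zeitlin, \emph{The zoo of opers and dualities}, arXiv:2208.08031.
\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem[NRK]{NRK} F. Nijhoff, O. Ragnisco, V. Kuznetsov, \emph{Integrable time-discretisation of the Ruijsenaars--Schneider model}, Comm. Math. Phys. \textbf{176} (1996), 681--700.
\bibitem[NS]{NS} N. Nekrasov, S. Shatashvili, \emph{Supersymmetric vacua and Bethe ansatz}, Nucl. Phys. B Proc. Suppl. \textbf{192--193} (2009), 91--112.
\bibitem[NW]{NW} R. Nepomechie, C. Wang, \emph{Twisting singular solutions of Bethe's equations}, arXiv:1409.7382.
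\bibitem[Ob]{Ob} A. Oblomkov, \emph{Double affine Hecke algebras and Calogero--Moser spaces}, Represent. Theory \textbf{8} (2004), 243--266.
\bibitem[RV]{RV} E. Rains, M. Vazirani, \emph{Vanishing integrals of Macdonald and Koornwinder polynomials}, Transform. Groups \textbf{12} (2007), 725--759.
\bibitem[Wi]{Wi} G. Wilson, \emph{Collisions of Calogero--Moser particles and an adelic Grassmannian}, Invent. Math. \textbf{133} (1998), 1--41.
\end{thebibliography}
\end{document}
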